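\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Kd}{\mathcal K_d}
\newcommand{\Dd}{\mathcal D_d}
\newcommand{\K}{\mathrm K}
\newcommand{\Ho}{\mathrm H}
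\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\dsilt}{d\mbox{-}\mathrm{silt}\,}
\newcommand{\Cos}[1]{#1\mbox{-}\mathrm{Cosilt}\,}
\newcommand{\hCot}{\mathrm{h\mbox{-}Cotors}\,}
\newcommand{\pTor}{\mathrm{p\mbox{-}Tors}\,}

\title[Cosilting objects and (co)torsion ideals]{On $d$-term cosilting objects and (co)torsion ideals in truncated derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta proved that the $d$-term silting objects of a finite-dimensional algebra $\La$ correspond to the complete hereditary cotorsion classes in $\K^{[-d+1,0]}(\proj\La)$ and to the functorially finite positive torsion classes in $\D^{[-d+2,0]}(\mmod\La)$. We remove the finiteness conditions from this theorem. Over any ring, the large $d$-term cosilting objects form a complete lattice, isomorphic to the lattices of hereditary cotorsion ideals and of positive torsion ideals in the two truncated categories. For a finite-dimensional algebra, Gupta's posets are the covariantly finite parts of these lattices, and they exhaust them exactly when they are finite. For $d\geq3$, ideals cannot be replaced by subcategories: there is an algebra with three simple modules and uncountably many $d$-term cosilting objects whose $t$-structures contain the same finite-dimensional complexes. We also answer a question of Gupta by showing that $s$-torsion classes need not form a lattice.
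\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite-dimensional algebra $\La$, the $2$-term silting objects were identified with functorially finite torsion classes in \cite{AIR}, and with complete cotorsion classes in \cite{PZ}. The main theorem of \cite{G} extends this to every $d\geq2$. It gives isomorphisms between the following posets.
\begin{enumerate}
\item Basic $d$-term silting objects in $\K^b(\proj\La)$.
\item Complete hereditary cotorsion classes in $\Kd=\K^{[-d+1,0]}(\proj\La)$.
\item Functorially finite positive torsion classes in $\Dd=\D^{[-d+2,0]}(\mmod\La)$.
\end{enumerate}
An analogue of $\tau$-tilting pairs was added to the list in \cite{Z}, and left-finite semibricks and wide subcategories were added in \cite{GZ}. In \cite{WZ,HZ}, such bijections were carried over to triangulated categories with a presilting subcategory, and in particular to dg algebras. The torsion classes in these bijections all come from silting objects or subcategories.

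For $d=2$ there is also a theorem with no finiteness condition: \emph{all} torsion classes in $\mmod\La$ correspond to \emph{all} $2$-term cosilting objects in the derived category of $\Mod\La$ \cite{CB,ZW}. The silting objects sit among the latter through the Nakayama functor $\nu$. Our aim is to prove such a theorem for every $d$. It turns out that the subcategories of $\Kd$ and $\Dd$ have to be replaced by ideals.

\begin{definition*}(Definition \ref{ideals})
An ideal $\I$ of $\Dd$ is a \emph{positive torsion ideal} if
\begin{enumerate}
\item $\I^2=\I$;
\item $\tau_{\geq-d+2}\Sigma f\in\I$ for all $f\in\I$;
\item if $c$ is a weak cokernel of a morphism in $\I$ and $cf\in\I$, then $f\in\I$.
\end{enumerate}
\end{definition*}

\emph{Hereditary cotorsion ideals} of $\Kd$ are defined similarly, in terms of conflations. Our main result is the following.

\begin{theorem*}(\ref{main})
For every ring $\La$ and every $d\geq2$, there is a commutative triangle of isomorphisms of complete lattices, where $\Phi$ is induced by $\tau_{\geq-d+2}$.
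\[
\begin{tikzcd}
\{d\text{-term cosilting objects}\}\arrow[r,"\psi"]\arrow[rd,"\psi'"']&\{\text{hereditary cotorsion ideals of }\Kd\}\arrow[d,"\Phi"]\\
&\{\text{positive torsion ideals of }\Dd\}
\end{tikzcd}
\]
\end{theorem*}

The proof builds on the description of cosilting classes in \cite{MV} and on the classification of definable coaisles by ideals of compact objects in \cite{SS}, which extends \cite{Kr}. What we add is that these ideals are determined by, and can be axiomatised inside, the truncated categories.

From now on in this introduction, $\La$ is finite-dimensional. For a subcategory $\T$, let $[\T]$ be the ideal of morphisms factoring through $\T$.

\begin{theorem*}(\ref{dictionary}, \ref{recover})
Let $C$ be a $d$-term cosilting object.
\begin{enumerate}
\item $\psi'(C)$ has the form $[\T]$ if and only if $C$ is of cofinite type.
\item $\psi'(C)$ is contravariantly finite if and only if it is $[\T]$ for an $s$-torsion class $\T$.
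\item $\psi'(C)$ is covariantly finite if and only if $C$ is equivalent to $\nu M$ for a $d$-term silting object $M$.
\end{enumerate}
On the objects in \textup{(3)}, the triangle above is that of \cite[Theorem~4.1]{G}.
\end{theorem*}

The next theorem says exactly when the larger triangle contains something new.

\begin{theorem*}(\ref{finite})
There are finitely many basic $d$-term silting objects if and only if every $d$-term cosilting object is equivalent to some $\nu M$, if and only if every $s$-torsion class in $\Dd$ is functorially finite.
\end{theorem*}

For $d=2$ this is due to \cite{DIJ,AMV}. Criteria of this kind for all $d$ at once, that is, for silting-discreteness, are in \cite{PSZ,AMY}. Here $d$ is fixed.

For $d=2$, every positive torsion ideal has the form $[\T]$. This fails badly for $d\geq 3$.

\begin{theorem*}(\ref{universal}, \ref{many})
Let $K$ be a field and $d\geq3$.
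\begin{enumerate}
\item The lattice of $2$-term cosilting objects of any finitely presented $K$-algebra is an interval in the lattice of $d$-term cosilting objects of a finite-dimensional algebra with three simple modules and global dimension at most two.
\item One such algebra $\La$ has $2^{\max(|K|,\aleph_0)}$ inequivalent $d$-term cosilting objects whose aisles all have the same intersection with $\D^b(\mmod\La)$, as do their coaisles.
\end{enumerate}
\end{theorem*}

The bound on the global dimension is optimal, since definable coaisles over hereditary rings come from compactly generated $t$-structures \cite{AH}. We deduce that a finite-dimensional algebra can have a $2$-cotilting module not of cofinite type (Corollary \ref{cotilting}). Cotilting modules not of cofinite type were found over valuation domains in \cite{Ba}; we know of no earlier example over a noetherian ring.

The encoding in (1) follows the idea of \cite{NRS}. The ring used for (2) is a skew Laurent version of the ring in Keller's counterexample to the telescope conjecture \cite{Ke}. Frolov \cite{F} recently used a skew Laurent extension to disprove that conjecture for a smooth and proper category. That result concerns $t$-structures stable under all shifts, whereas ours lie between two shifts of the standard one.

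Finally, it is asked in the introduction of \cite{G} whether $s$-torsion classes are closed under meets and joins, and whether they form a lattice. Both answers are negative.

\begin{theorem*}(\ref{nolattice})
For a path algebra of type $\widetilde A_3$ and every $d\geq3$, the poset of $s$-torsion classes in $\Dd$ is neither a meet-semilattice nor a join-semilattice.
\end{theorem*}

\section{Notation and definitions}\label{not}

Fix $d\geq2$. Until \S\ref{fd}, $\La$ is an arbitrary ring. Modules are left modules, and maps and paths are composed from right to left. We write $\D(\La)$ for the derived category of $\Mod\La$, and $\D^{\leq n}$, $\D^{\geq n}$ for its standard aisles and coaisles. We put
\[
\per\La=\K^b(\proj\La),\quad \cP=\per\La\cap\D^{\leq0},\quad \Kd=\K^{[-d+1,0]}(\proj\La),\quad \tau=\tau_{\geq-d+2}.
\]
Objects of $\cP$ are represented by complexes in degrees $\leq0$. A \emph{conflation} in $\Kd$ is a triangle with its three terms in $\Kd$. The cone of $f$ is $C(f)$. For $P\in\per\La$, the hard truncations form a triangle $t_{\geq n+1}P\to P\to t_{\leq n}P$. We use three standard facts.
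\begin{enumerate}
\item[(F1)] $\Hom(\tau X,V)\cong\Hom(X,V)$ for $V\in\D^{\geq-d+2}$.
\item[(F2)] $\tau$ inverts every morphism whose cocone lies in $\D^{\leq-d+1}$.
\item[(F3)] $\Hom(t_{\geq n+1}P,\D^{\leq n})=0$ for $P\in\per\La$.
\end{enumerate}
Let $\Dd$ be the essential image of $\Kd$ under $\tau$. By (F2), it is also that of $\cP$. If $\La$ is left coherent, for instance finite-dimensional, then $\Dd=\D^{[-d+2,0]}(\mmod\La)$.

For a $t$-structure $(\U,\V)$ our convention is that $\V=\U^\perp$.

\begin{definition}
An object $C\in\K^b(\Inj\La)$ is \emph{cosilting} if $\Hom(C^J,\Sigma^iC)=0$ for all sets $J$ and all $i>0$, and $\thick(\Prod C)=\K^b(\Inj\La)$. Two cosilting objects are \emph{equivalent} if they have the same $\Prod$. We call $C$ \emph{$d$-term} if it is isomorphic to a complex of injectives in degrees $-d+1,\dots,0$. We set
\begin{align*}
\U_C&=\{X\in\D(\La)\mid\Hom(X,\Sigma^iC)=0\ \forall\,i<0\},\\
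\V_C&=\{X\in\D(\La)\mid\Hom(X,\Sigma^iC)=0\ \forall\,i\geq0\}.
\end{align*}
We say that $C$ is of \emph{cofinite type} if $\V_C=(\U_C\cap\per\La)^\perp$.
\end{definition}

Let $\Cos d\La$ be the poset of equivalence classes of $d$-term cosilting objects, where $C\leq C'$ means $\U_C\subseteq\U_{C'}$.

For a class $\cS$ of morphisms, let $\cS^\perp$ consist of the $V\in\D(\La)$ such that the map $\Hom(f,V)$ is zero for all $f\in\cS$. A subcategory is \emph{definable} if it is $\cS^\perp$ for a set $\cS$ of morphisms in $\per\La$, or equivalently, if it is the common kernel of a set of coherent functors. For a subcategory $\C$, let $\Ann_\C\V$ be the ideal of those $f$ in $\C$ with $\Hom(f,\V)=0$.

\begin{theorem}\cite[\S3]{MV}\label{MV}
For every cosilting object $C$, the pair $(\U_C,\V_C)$ is a $t$-structure. The map $C\mapsto\V_C$ is a bijection from equivalence classes of cosilting objects to the definable subcategories $\V$ that are closed under extensions and $\Sigma^{-1}$ and satisfy $\D^{\geq n}\subseteq\V\subseteq\D^{\geq m}$ for some $m,n$.
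\end{theorem}

A bounded complex of injectives $C$ is isomorphic to one in degrees $-d+1,\dots,0$ exactly when $\Hom(\D^{\leq-d},C)=0=\Hom(\D^{\geq1},C)$. Hence
\begin{equation}\label{dterm}
C\text{ is $d$-term}\iff\D^{\geq1}\subseteq\V_C\subseteq\D^{\geq-d+2}\iff\D^{\leq-d+1}\subseteq\U_C\subseteq\D^{\leq0}.
\end{equation}

\begin{definition}
An ideal $\I$ of an additive category with weak cokernels is \emph{saturated} if, whenever $c$ is a weak cokernel of some $g\in\I$ and $cf\in\I$, we have $f\in\I$. An ideal $\cS$ of $\per\La$ is \emph{suspended} if it is saturated and $\Sigma\cS\subseteq\cS=\cS^2$.
\end{definition}

Two weak cokernels of $g$ factor through each other, so it suffices to test one. In \cite{Kr,SS}, saturation is stated in the dual form: if $u,v$ are consecutive maps of a triangle and $fu,v\in\I$, then $f\in\I$. In a triangulated category the two forms agree. Indeed, if $c$ is the cone map of $fu$, then $cf$ factors through $v$, so our form implies theirs; the converse is dual.

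\begin{theorem}\cite[Theorem~8.16]{SS}\label{SS}
The maps $\V\mapsto\Ann_{\per\La}\V$ and $\cS\mapsto\cS^\perp$ are inverse bijections between the definable coaisles of $t$-structures in $\D(\La)$ and the suspended ideals of $\per\La$.
\end{theorem}

Since our categories have finite direct sums, every element of a product of ideals is a single composite.

\section{Bijection between torsion and cotorsion ideals}

\subsection{Truncation functors}
For $X\in\Kd$, let $\iota_X\colon X\to t_{\leq-d+1}X$ be the canonical map. Its target lies in $\add\Sigma^{d-1}\La$, and its cone $\Sigma t_{\geq-d+2}X$ lies in $\Kd$. Parts (1) and (2) of the next lemma are \cite[Proposition~3.1, Lemma~3.9]{G} when $\La$ is finite-dimensional.

\begin{lemma}\label{trunc}
\begin{enumerate}
\item The functor $\tau\colon\Kd\to\Dd$ is full. It kills $f\colon X\to Y$ if and only if $f$ factors through $\iota_X$.
\item Every morphism of $\Dd$ is isomorphic to $\tau g$ for an inflation $g$ of $\Kd$.
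\item If $Z\xrightarrow{g}Y\xrightarrow{c}W$ is a triangle in $\cP$, then $\tau c$ is a weak cokernel of $\tau g$ in $\Dd$.
\item $\tau\Sigma\cong\tau\Sigma\tau$.
\end{enumerate}
In particular, $\Dd$ has weak cokernels and is stable under $\tau\Sigma$.
\end{lemma}
\begin{proof}
For $X,Y\in\Kd$ there is an exact sequence
\[
\Hom(X,\tau_{\leq-d+1}Y)\to\Hom(X,Y)\to\Hom(X,\tau Y)\to\Hom(X,\Sigma\tau_{\leq-d+1}Y).
\]
The third term is $\Hom(\tau X,\tau Y)$ by (F1). By (F3), the last term is zero and all elements of the first factor through $\iota_X$. This proves (1). For $g\colon Z\to Y$ in $\Kd$, the map $\binom{g}{\iota_Z}$ has the same truncation as $g$, and its cone is an extension of $C(\iota_Z)$ by $Y$. This proves (2). Parts (3) and (4) follow from (F1) and (F2), respectively.
\end{proof}

\subsection{From cotorsion ideals to torsion ideals}

\begin{definition}\label{ideals}
An ideal $\I$ of $\Dd$ is a \emph{positive torsion ideal} if
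\begin{enumerate}
\item[(T1)] $\I^2=\I$;
\item[(T2)] $\tau\Sigma\I\subseteq\I$;
\item[(T3)] $\I$ is saturated.
\end{enumerate}
An ideal $\J$ of $\Kd$ is a \emph{hereditary cotorsion ideal} if it contains the identity of $\Sigma^{d-1}\La$ and
\begin{enumerate}
\item[(C1)] $\J^2=\J$;
\item[(C2)] if $(f,g,h)$ is a morphism between conflations whose middle terms lie in $\add\Sigma^{d-1}\La$, and $f\in\J$, then $h\in\J$;
\item[(C3)] if $Z\xrightarrow{g}Y\xrightarrow{c}W$ is a conflation and $g,cf\in\J$, then $f\in\J$.
\end{enumerate}
These ideals form posets $\pTor\Dd$ and $\hCot\Kd$ under inclusion.
\end{definition}

\begin{proposition}\label{Phi}
The map $\Phi\colon\J\mapsto\tau\J$ is an isomorphism of posets from $\hCot\Kd$ to $\pTor\Dd$.
\end{proposition}
\begin{proof}
By Lemma \ref{trunc}(1), $\tau$ identifies the ideals of $\Kd$ containing the identity of $\Sigma^{d-1}\La$ with the ideals of $\Dd$. If $\J$ contains that identity, then so does $\J^2$, and $\tau(\J^2)=(\tau\J)^2$. Thus (C1) is equivalent to (T1).

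Using the maps $\iota_X$, every morphism $f$ of $\Kd$ extends to a triple $(f,g,h)$ as in (C2). For any such triple, $\tau$ inverts the two connecting morphisms by (F2), so $\tau h\cong\tau\Sigma f\cong\tau\Sigma\tau f$. Thus (C2) is equivalent to (T2). Finally, (C3) is equivalent to (T3) by Lemma \ref{trunc}(1)--(3).
\end{proof}

\section{Cosilting objects, cotorsion ideals, and torsion ideals}

This section is devoted to the following result.

\begin{theorem}\label{main}
For every ring $\La$, the maps of Proposition \ref{Phi} and Definition \ref{psi} form a commutative triangle of isomorphisms of complete lattices.
\[
\begin{tikzcd}
\Cos d\La\arrow[rr,"\psi"]\arrow[rrd,"\psi'"']&&\hCot\Kd\arrow[d,"\Phi"]\\
&&\pTor\Dd
\end{tikzcd}
\]
The inverse of $\psi'$ is given by
\begin{equation}\label{inverse}
\V_C=\D^{\geq-d+2}\cap\psi'(C)^\perp.
\end{equation}
\end{theorem}

\subsection{Definition of \texorpdfstring{$\psi$ and $\psi'$}{psi and psi'}}

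\begin{definition}\label{psi}
For $C\in\Cos d\La$, set $\psi(C)=\Ann_{\Kd}\V_C$ and $\psi'(C)=\Ann_{\Dd}\V_C$. These are the morphisms of $\Kd$ and $\Dd$ that factor through an object of $\U_C$.
\end{definition}

\begin{lemma}\label{embedding}
The ideal $\psi'(C)$ is a positive torsion ideal, $\psi(C)=\Phi^{-1}\psi'(C)$, and \eqref{inverse} holds.
\end{lemma}
\begin{proof}
The ideal $\cS=\Ann_{\per\La}\V_C$ is suspended, and $\V_C=\cS^\perp$, by Theorems \ref{MV} and \ref{SS}. By (F1) and \eqref{dterm}, a morphism $f$ of $\cP$ lies in $\cS$ if and only if $\tau f\in\psi'(C)$. So $\psi(C)$ is the preimage of $\psi'(C)$. With Lemma \ref{trunc}, this also gives (T2) and (T3).

A morphism in $\cS$ factors through $\U_C\subseteq\D^{\leq0}$, and hence through an object of $\cP$ by (F3). Write $f\in\cS=\cS^3$ as $f_3f_2f_1$ with all $f_i\in\cS$. Factoring $f_2$ through $\cP$ shows that the restriction of $\cS$ to $\cP$ is idempotent, which gives (T1). Factoring $f_1$ and $f_3$ through $\cP$ shows that this restriction generates $\cS$. Together with (F1), this gives \eqref{inverse}.
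\end{proof}

\subsection{From torsion ideals to suspended ideals}

\begin{lemma}\label{extend}
Let $\I\in\pTor\Dd$, and let $\J^+$ be the ideal of those morphisms $f$ of $\cP$ with $\tau f\in\I$. Let $\cS$ consist of the morphisms $\beta j\alpha$ of $\per\La$ with $j\in\J^+$. Then $\cS$ is a suspended ideal whose restriction to $\cP$ is $\J^+$.
\end{lemma}
\begin{proof}
It is clear that $\cS$ is an ideal restricting to $\J^+$. It is stable under $\Sigma$ by (T2) and Lemma \ref{trunc}(4).

\medskip
\textbf{Step 1.} The ideal $\cS$ is idempotent: It suffices to factor a morphism $f\colon P\to Q$ of $\J^+$. Some care is needed because $\tau$ need not be full on $\cP$. Let $i\colon P_0=t_{\geq-d+1}P\to P$ be the canonical map; $\tau i$ is invertible by (F2). By (F3), $fi$ factors through a map $P_0\to t_{\geq-d+1}Q$, which lies in the idempotent ideal $\Phi^{-1}\I$. Hence $fi=vu$ with $u\colon P_0\to R_0$ and $v\colon R_0\to Q$ in $\J^+$. Form the homotopy pushout
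\[
\begin{tikzcd}
P_0\arrow[r,"i"]\arrow[d,"u"']&P\arrow[d,"u'"]\\
R_0\arrow[r,"i'"']&R.
\end{tikzcd}
\]
Then $R\in\cP$, and there is $v'\colon R\to Q$ with $v'u'=f$ and $v'i'=v$. Since $C(i')\cong C(i)$, the map $\tau i'$ is invertible. Thus $\tau u'\cong\tau u$ and $\tau v'\cong\tau v$, so $u',v'\in\J^+$.

\medskip
\textbf{Step 2.} The ideal $\cS$ is saturated: Let $Z\xrightarrow{g}Y\xrightarrow{c}W\xrightarrow{w}\Sigma Z$ be a triangle and $f\colon X\to Y$ a morphism in $\per\La$, with $g,cf\in\cS$. Write $g=\beta j\alpha_0$ with $j\in\J^+$. The cone map of $\beta j$ kills $g$, so it factors through $c$. We may therefore replace $g$ by $\beta j$, and assume that $Z\in\cP$ and $g=\beta j$.

Let $w_j\colon C(j)\to\Sigma Z$ be the connecting map. As $(\Sigma g)w_j=0$, it factors through $w$. Write $cf=\gamma k\alpha$ with $k\colon X'\to W'$ in $\J^+$. After adding the summand $C(j)\in\cP$ to $W'$, we may assume that $w_j$ factors through $w\gamma$. Complete $w\gamma k$ and $w\gamma$ to triangles, and choose morphisms of triangles as follows.
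\[
\begin{tikzcd}
Z\arrow[r]\arrow[d,equal]&X''\arrow[r,"c''"]\arrow[d,"\varepsilon"]&X'\arrow[r,"w\gamma k"]\arrow[d,"k"]&\Sigma Z\arrow[d,equal]\\
Z\arrow[r,"g'"]\arrow[d,equal]&Y''\arrow[r,"c'"]\arrow[d,"\delta"]&W'\arrow[r,"w\gamma"]\arrow[d,"\gamma"]&\Sigma Z\arrow[d,equal]\\
Z\arrow[r,"g"]&Y\arrow[r,"c"]&W\arrow[r,"w"]&\Sigma Z
\end{tikzcd}
\]
The objects $X''$ and $Y''$ lie in $\cP$, which is closed under extensions. Since $(\Sigma g')w_j=0$, the map $g'$ factors through $j$, so $g'\in\J^+$. Also $c'\varepsilon=kc''\in\J^+$. By Lemma \ref{trunc}(3) and (T3), $\varepsilon\in\J^+$.

Since $w\gamma k\alpha=wcf=0$, we have $\alpha=c''\alpha'$ for some $\alpha'$. Then $c\delta\varepsilon\alpha'=\gamma k\alpha=cf$, so $f-\delta\varepsilon\alpha'$ factors through $g$. Both $\varepsilon$ and $g$ lie in $\cS$, and hence so does $f$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
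By Lemma \ref{embedding}, the triangle is well defined and commutes. The map $\psi'$ preserves the order by definition, and reflects it by \eqref{inverse}.

Given $\I\in\pTor\Dd$, take $\cS$ as in Lemma \ref{extend}. By Theorem \ref{SS}, $\V=\cS^\perp$ is a definable coaisle with $\Ann_{\per\La}\V=\cS$. All morphisms of $\cS$ factor through $\cP$, so $\D^{\geq1}\subseteq\V$. The identity of $\Sigma^i\La$ lies in $\cS$ for $i\geq d-1$, so $\V\subseteq\D^{\geq-d+2}$. By Theorem \ref{MV} and \eqref{dterm}, $\V=\V_C$ for some $C\in\Cos d\La$. Now $\psi(C)$ is the restriction of $\cS$ to $\Kd$, which is $\Phi^{-1}\I$. Hence $\psi'(C)=\I$, and all three maps are isomorphisms.

The classes $\V_C$ are closed under arbitrary intersections inside $\D^{\geq-d+2}$, by Theorem \ref{MV} and \eqref{dterm}. So the three posets are complete lattices.
\end{proof}

\section{Finite-dimensional algebras}\label{fd}

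In this section, $\La$ is a finite-dimensional algebra over any field $K$, and $\D^b=\D^b(\mmod\La)$.

\subsection{Silting objects and torsion pairs}
Following \cite{G}, a \emph{positive torsion pair} in $\Dd$ is a pair $(\T,\F)$ with $\T={}^\perp\F$ and $\F=\T^\perp$ in $\Dd$, and $\Hom(\Sigma^i\T,\F)=0$ for all $i>0$. An \emph{$s$-torsion pair} \cite{AET} is a pair with $\Hom(\T,\F)=0=\Hom(\Sigma\T,\F)$ such that every $X\in\Dd$ lies in a triangle $T\to X\to F$ with $T\in\T$ and $F\in\F$. Every $s$-torsion pair is positive \cite[Corollary~3.17]{G}.

\begin{lemma}\label{object}
Let $\A\subseteq\D^b$ be closed under extensions, summands and $\Sigma$, with $\D^{\leq-d+1}\cap\D^b\subseteq\A\subseteq\D^{\leq0}$. Then $[\A\cap\Dd]$ is a positive torsion ideal. In particular, so is $[\T]$ for every positive torsion class $\T$.
\end{lemma}
\begin{proof}
We have $\tau\A\subseteq\A$, so $[\A\cap\Dd]$ consists of all morphisms of $\Dd$ that factor through $\A$. Conditions (T1) and (T2) follow.

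For (T3) we may assume, as in Step 2 above, that $g\colon T\to Y$ has $T\in\A\cap\Dd$, and that $c$ is the map $Y\to\tau C(g)$. The cocone $G$ of $c$ is an extension of $\tau_{\leq-d+1}C(g)$ by $T$, so $G\in\A$. If $cf$ factors through $T'\in\A$, then $f$ factors through the homotopy pullback of $c$ along $T'\to\tau C(g)$. This is an extension of $T'$ by $G$, so it lies in $\A$.

For a positive torsion pair $(\T,\F)$, take $\A=\D^b\cap\D^{\leq0}\cap{}^\perp\F$. It is stable under $\Sigma$ by (F1) and positivity.
\end{proof}

An ideal $\I$ is \emph{covariantly finite} if every object $X$ has a left $\I$-approximation, that is, a morphism $X\to Y$ in $\I$ through which all morphisms in $\I$ starting at $X$ factor. \emph{Contravariantly finite} ideals are defined dually.

\begin{lemma}\label{Fitting}
A covariantly (resp.\ contravariantly) finite idempotent ideal $\I$ of $\Dd$ equals $[\T]$, where $\T=\{T\mid1_T\in\I\}$. Moreover, $\T$ is covariantly (resp.\ contravariantly) finite.
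\end{lemma}
\begin{proof}
Let $f\colon X\to Y$ be a left $\I$-approximation. Write $f=vu$ with $u,v\in\I$, and then $u=u'f$. The endomorphism $e=vu'$ lies in $\I$ and satisfies $ef=f$. As $\End(Y)$ is finite-dimensional, there is an idempotent $\epsilon\in eK[e]$ with $\epsilon e^n=e^n$ for large $n$. So $\epsilon f=f$, and $f$ factors through the image of $\epsilon$, which lies in $\T$. The other case is dual.
\end{proof}

Let $\dsilt\La$ be the poset of basic $d$-term silting objects, where $M\leq N$ means that $\Hom(N,\Sigma^iM)=0$ for all $i>0$. For $M\in\dsilt\La$, the duality $\Hom(X,\nu M)\cong\Hom_K(\Hom(M,X),K)$ shows that $\nu M$ is a $d$-term cosilting object with
\[
\U_{\nu M}=\{X\mid\Hom(M,\Sigma^{>0}X)=0\},\qquad\V_{\nu M}=\{X\mid\Hom(M,\Sigma^{\leq0}X)=0\}.
\]
Hence $\nu M$ is of cofinite type, and
\begin{equation}\label{compare}
\nu M\leq C\iff M\in\U_C.
\end{equation}
In particular, $\nu$ embeds the poset $\dsilt\La$ in $\Cos d\La$. The functor $\Hom(M,-)$ identifies the heart of $(\U_{\nu M},\V_{\nu M})$ with the category of right $\End(M)$-modules \cite{HKM}. This $t$-structure restricts to $\D^b$, where its heart consists of the finite-dimensional modules \cite{KY}.

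We also use Wakamatsu's lemma \cite[Lemma~2.1]{J}, for an extension-closed subcategory $\A$ of a triangulated category. It says that the cone of a minimal right $\A$-approximation lies in $\A^\perp$, and that the cone of a minimal left $\A$-approximation lies in ${}^\perp(\Sigma\A)$.

\begin{theorem}\label{dictionary}
Let $C\in\Cos d\La$ and $\T_C=\U_C\cap\Dd$.
\begin{enumerate}
\item $\psi'(C)=[\T_C]$ if and only if $C$ is of cofinite type.
\item $\psi'(C)$ is contravariantly finite if and only if it is $[\T]$ for an $s$-torsion class $\T$, if and only if $(\U_C,\V_C)$ restricts to $\D^b$.
\item $\psi'(C)$ is covariantly finite if and only if $C$ is equivalent to $\nu M$ for some $M\in\dsilt\La$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\A=\U_C\cap\D^b$ and $\Y=\U_C\cap\per\La\subseteq\cP$. The objects whose identity lies in $\psi'(C)$ are those of $\T_C$. By (F1), $X\in\U_C$ if and only if $\tau X\in\U_C$.

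(1) By Lemma \ref{object} and Theorem \ref{main}, $[\T_C]=\psi'(C')$ for some $C'$. By \eqref{inverse}, $\V_{C'}=\D^{\geq-d+2}\cap\T_C^\perp=\Y^\perp$. So both conditions say that $\V_C=\V_{C'}$.

(2) Suppose that $\psi'(C)$ is contravariantly finite. By Lemma \ref{Fitting}, it equals $[\T_C]$, and each $X\in\Dd$ has a minimal right $\T_C$-approximation. By (F1), this is also a right $\A$-approximation, so its cone $F$ lies in $\A^\perp$. Thus $F\in\Dd$, and $F\in\V_C$ by \eqref{inverse}. Hence $(\T_C,\V_C\cap\Dd)$ is an $s$-torsion pair.

Next suppose that $\psi'(C)=[\T]$ for an $s$-torsion pair $(\T,\F)$. Then $\T\subseteq\U_C$ and $\F\subseteq\V_C$. Every object of $\D^b$ is an iterated extension, in this order, of objects of $\D^{\leq-d+1}\cap\D^b$, $\T$, $\F$ and $\D^{\geq1}\cap\D^b$. So the $t$-structure restricts.

Finally, if it restricts, then the truncation triangle $U\to X\to V$ of $X\in\Dd$ has $U\in\Dd$ by \eqref{dterm}. The map $U\to X$ is a right $\psi'(C)$-approximation.

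(3) Suppose that $C=\nu M$. Then $\psi'(C)=[\T_C]$ by (1), and $\Y$ is covariantly finite in $\per\La$ by \cite[Proposition~2.23]{AI}. By Lemma \ref{trunc}(1), truncating a left $\Y$-approximation of $Z\in\Kd$ gives a left $\T_C$-approximation of $\tau Z$.

For the converse we use the coresolution argument of \cite{AR}. By Lemma \ref{Fitting}, $\T_C$ is covariantly finite and $\psi'(C)=[\T_C]$, so $\V_C=\Y^\perp$ by (1). Given $Z\in\Kd$, lift a left $\T_C$-approximation of $\tau Z$ to a morphism $f$ of $\Kd$ starting at $Z$. Every map from $Z$ to $Y\in\Y$ factors through $t_{\geq-d+1}Y\in\Y\cap\Kd$. So $\binom{f}{\iota_Z}$ is a left $\Y$-approximation by Lemma \ref{trunc}(1).

Put $\X=\cP\cap{}^\perp(\Sigma\Y)$. For $X\in\X$ we have $t_{\leq-d}X\in\Sigma\Y$, so $X$ is a summand of $t_{\geq-d+1}X$. Thus $\X\subseteq\Kd$. Starting from $Z_0=\La\in\X$, minimal left $\Y$-approximations therefore give triangles
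\[
Z_i\to M_i\to Z_{i+1}\qquad(0\leq i\leq d-2)
\]
with $Z_{i+1}\in\X$ and $M_i\in\X\cap\Y$. The object $Z_{d-1}$ is an iterated extension of $\Sigma^{d-1}\La$ and the $\Sigma^{d-2-i}M_i$, so it also lies in $\Y$. Let $M$ be the basic object with the same indecomposable summands as $Z_{d-1}\oplus\bigoplus_iM_i$. It generates $\per\La$ and lies in $\X\cap\Y$. As $\Sigma\Y\subseteq\Y$, it is a $d$-term silting object with $\Y\subseteq\U_{\nu M}$. This inclusion gives $\V_{\nu M}\subseteq\Y^\perp=\V_C$, and \eqref{compare} gives the opposite inclusion.
\end{proof}

\begin{corollary}\label{recover}
Along the embeddings $M\mapsto\nu M$, $\Y\mapsto[\Y]$ and $\T\mapsto[\T]$, the triangle of Theorem \ref{main} restricts to that of \cite[Theorem~4.1]{G}.
\end{corollary}
\begin{proof}
We have $\psi'(\nu M)=[\U_{\nu M}\cap\Dd]$, and hence $\psi(\nu M)=[\U_{\nu M}\cap\Kd]$. These two subcategories are the ones attached to $M$ in \cite{G}. By Lemma \ref{object} and Theorem \ref{dictionary}(2),(3), the classes $\U_{\nu M}\cap\Dd$ are exactly the functorially finite positive torsion classes.
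\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{finite}
The following are equivalent.
\begin{enumerate}
\item $\dsilt\La$ is finite.
\item Every $d$-term cosilting object is equivalent to $\nu M$ for some $M\in\dsilt\La$.
\item Every positive torsion class in $\Dd$ is functorially finite.
\item Every $s$-torsion class in $\Dd$ is functorially finite.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\implies2)$ Let $C\in\Cos d\La$. Choose $M\in\dsilt\La$ maximal with $\nu M\leq C$; such objects exist, $\Sigma^{d-1}\La$ being one. Let $\E$ consist of the objects $H$ in the heart of $\nu M$ with $\Sigma^{-1}H\in\U_C$. Since $\U_C$ is extension-closed and contains $\U_{\nu M}$, the class $\E$ is closed under extensions and quotients. For the same reason, an object $X\in\Sigma^{-1}\U_{\nu M}$ lies in $\U_C$ if and only if the module $\Hom(M,\Sigma X)$ lies in $\E$.

Suppose that $\U_C\neq\U_{\nu M}$. As $\Sigma^{d-1}\U_C\subseteq\U_{\nu M}$, there is some $X\in\U_C\setminus\U_{\nu M}$ with $\Sigma X\in\U_{\nu M}$. So $\E\neq0$. Every nonzero module over a finite-dimensional algebra has a simple quotient, so $\E$ contains a simple module $S$. Write $M=M_1\oplus M'$, where $M_1$ is the indecomposable summand corresponding to $S$.

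Let $N=N_1\oplus M'>M$ be the right mutation \cite{AI}, defined by a triangle $N_1\to M''\to M_1$ whose second map is a minimal right $\add M'$-approximation. Then $N_1\in\Sigma^{-1}\U_{\nu M}$ and $\Hom(M',\Sigma N_1)=0$. So $\Hom(M,\Sigma N_1)$ has finite length, with all composition factors isomorphic to $S$. Hence $N\in\U_C\subseteq\D^{\leq0}$. It follows that $N$ is $d$-term and that $\nu N\leq C$, contradicting the choice of $M$.

$(2\implies3)$ This follows from Lemma \ref{object} and Corollary \ref{recover}.

$(3\implies4)$ Every $s$-torsion class is positive.

$(4\implies1)$ We reduce to $2$-term steps, in the manner of \cite{AM}. Write $\A_M=\U_{\nu M}\cap\D^b$.

\medskip
\textbf{Step 1.} Let $M\in\dsilt\La$, and let $\A\subseteq\D^{\leq0}$ be extension-closed with $\A_M\subseteq\A\subseteq\Sigma^{-1}\A_M$. Then $\A=\A_N$ for some $N\in\dsilt\La$: As above, the finite-dimensional $H$ in the heart with $\Sigma^{-1}H\in\A$ are closed under extensions and quotients. So they form a torsion class, and $\A$ is the aisle of the corresponding tilted $t$-structure on $\D^b$ \cite{HRS}. By \cite[Theorem~3.9]{AET}, intersection with $\Dd$ is a bijection from the aisles of $\D^b$ between $\D^{\leq-d+1}\cap\D^b$ and $\D^{\leq0}\cap\D^b$ to the $s$-torsion classes. Now apply (4) and Corollary \ref{recover}.

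\medskip
\textbf{Step 2.} The set $B(M)=\{N\in\dsilt\La\mid M\leq N\leq\Sigma^{-1}M\}$ is finite: A basic silting object has finitely many irreducible right mutations, and every strictly larger silting object lies above one of them (the dual of \cite[Proposition~2.36]{AI}). If $B(M)$ were infinite, we could thus choose $M=N_0<N_1<\cdots$ with each $N_i$ below infinitely many elements of $B(M)$. In particular $N_i\in B(M)$. By Step 1, $\bigcup_i\A_{N_i}=\A_N$ for some $N$. Then $N\in\A_{N_i}$ for some $i$, which gives the contradiction $N\leq N_i<N_{i+1}\leq N$.

\medskip
\textbf{Step 3.} Conclusion: Given $N\in\dsilt\La$, put $\A_j=\A_N\cap\D^{\leq-d+1+j}$ for $0\leq j\leq d-1$. Then $\A_j\subseteq\A_{j+1}\subseteq\Sigma^{-1}\A_j$. By Step 1 and induction, $\A_j=\A_{M_j}$, where $M_0=\Sigma^{d-1}\La$, $M_{j+1}\in B(M_j)$ and $M_{d-1}=N$. By Step 2, there are only finitely many such sequences.
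\end{proof}

\section{Examples}

Throughout this section, $K$ is any field, $d\geq3$, and $\ell=-d+2$.

\subsection{Finitely presented algebras}
Let $A$ be a finitely presented $K$-algebra. After adding generators, it has generators $x_1,\dots,x_n$ and relations of the form $\sum_{i,j=0}^n\lambda_{ij}x_ix_j=0$, where $x_0=1$. Consider the quiver with vertices $1,2,3$ and arrows $\alpha_i\colon1\to2$, $\beta_i\colon2\to3$ for $0\leq i\leq n$. Let $\La_A$ be its path algebra modulo
\[
\beta_i\alpha_0=\beta_0\alpha_i\quad(1\leq i\leq n),\qquad\sum_{i,j}\lambda_{ij}\beta_i\alpha_j=0\quad\text{for each relation of }A.
\]
This algebra is finite-dimensional, of global dimension at most two.

For an $A$-module $N$, let $\widetilde N$ be the representation with $N$ at each vertex, on which $\alpha_i$ and $\beta_i$ act as $x_i$. This is an exact equivalence from $\Mod A$ to the category of $\La_A$-modules on which $\alpha_0$ and $\beta_0$ are bijective. The latter is a definable subcategory of $\Mod\La_A$.

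Let $\rho$ be an $r\times r$ matrix of linear combinations of arrows $i\to j$. It defines a complex of projectives $P_\rho$ in degrees $-1,0$, such that $\mathbf R\Hom(P_\rho,X)$ is the cocone of $\rho\colon X_i^r\to X_j^r$. For $X\in\D^{\geq\ell}$, the long exact sequence gives the following.
\begin{enumerate}
\item[(P1)] $\Hom(P_\rho,\Sigma^\ell X)=0$ if and only if $\rho$ is injective on $\Ho^\ell X$.
\item[(P2)] $\Hom(P_\rho,\Sigma^{\ell+1}X)=0$ if and only if $\rho$ is surjective on $\Ho^\ell X$ and injective on $\Ho^{\ell+1}X$.
\end{enumerate}

Recall that $\Cos2A$ is isomorphic to the poset, under reverse inclusion, of torsion-free classes $\F\subseteq\Mod A$ closed under direct limits \cite{ZW,MV}. For such a class, put
\[
\V(\F)=\{X\in\D^{\geq\ell}\mid\Ho^\ell X\in\widetilde\F,\text{ and }\alpha_0,\beta_0\text{ are injective on }\Ho^{\ell+1}X\}.
\]

\begin{theorem}\label{universal}
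Each $\V(\F)$ is the coaisle of a $d$-term cosilting object over $\La_A$. This identifies $\Cos2A$ with an interval of $\Cos d\La_A$.
\end{theorem}
\begin{proof}
By (P1) and (P2), $\V(\Mod A)$ is the right orthogonal of a set of perfect complexes, so it is closed under extensions. A triangle $X\to Y\to Z$ in it gives an exact sequence $0\to\Ho^\ell X\to\Ho^\ell Y\to\Ho^\ell Z$ of $A$-modules. Hence $\V(\F)$ is closed under extensions. It is clearly stable under $\Sigma^{-1}$, and it contains $\D^{\geq1}$ because $\ell+1\leq0$.

The class $\widetilde\F$ is closed under products, direct limits and pure submodules, so it is definable in $\Mod\La_A$. Composing a coherent functor on modules with $\Ho^i$ gives a coherent functor on $\D(\La_A)$. Thus $\V(\F)$ is definable, and the first claim follows from Theorem \ref{MV} and \eqref{dterm}.

The map $\F\mapsto\V(\F)$ preserves and reflects inclusions. Let $\V$ be a definable coaisle with $\V(0)\subseteq\V\subseteq\V(\Mod A)$, and put $\F=\{N\mid\Sigma^{-\ell}\widetilde N\in\V\}$. This class is closed under extensions, products and direct limits. It is also closed under submodules, since $\Sigma^{-\ell-1}\widetilde{N/N'}\in\V(0)$ for any $N'\subseteq N$. For $X\in\V(\Mod A)$ we have $\tau_{\geq\ell+1}X\in\V(0)$. So $X\in\V$ if and only if $\Sigma^{-\ell}\Ho^\ell X\in\V$, which means that $\V=\V(\F)$.
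\end{proof}

\subsection{Cosilting objects not of cofinite type}
For a field $k$, let $R=k[x^q\mid0\leq q\in\mathbb Z[\frac12]]$, with the automorphism $\sigma(x^q)=x^{2q}$. Let $B=R[t^{\pm1};\sigma]$, where $rt=t\sigma(r)$; compare \cite{Ke,F}. It is a subring of the noetherian domain $\operatorname{Frac}(R)[t^{\pm1};\sigma]$, whose division ring of fractions we call $\Delta$. Sending $x^q$ to $0$ for all $q>0$ defines a homomorphism $\pi\colon B\to k(t)$.

\begin{lemma}\label{rank}
Let $G$ be a complex of finitely generated free right $B$-modules. If $\Ho^i(G\otimes_Bk(t))=0$, then $\Ho^i(G\otimes_B\Delta)=0$.
\end{lemma}
\begin{proof}
It suffices to show that the rank of a matrix $T$ over $B$, computed over $\Delta$, is at least the rank of $\pi(T)$. Passing to a submatrix, assume that $\pi(T)$ is invertible, and suppose that $Tv=0$ for a nonzero column $v$ over $\Delta$. Clearing denominators on the right, we may assume that the entries of $v$ have the form $\sum_it^ir_i$ with $r_i\in R$. Let $q$ be the least exponent of $x$ occurring in these $r_i$. Then $v=v'x^q$, where $v'$ has entries in $B$ and $\pi(v')\neq0$. But $Tv'=0$ gives $\pi(T)\pi(v')=0$, a contradiction.
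\end{proof}

\begin{theorem}\label{many}
Let $A=K\langle x,t^{\pm1}\rangle[z]/(xt-tx^2)$, with $z$ central, and let $\La=\La_A$. There are pairwise inequivalent $d$-term cosilting objects $C_\Omega$ over $\La$, indexed by the sets $\Omega$ of monic irreducible polynomials in $K[z]$, such that
\begin{enumerate}
\item $\U_{C_\Omega}\cap\D^b$ and $\V_{C_\Omega}\cap\D^b$ are independent of $\Omega$;
\item $C_\Omega$ is not of cofinite type if $\Omega\neq\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\F_0=\{N\in\Mod A\mid xN=0\}$. An extension of two such modules is killed by $x^2$, and hence by $x=tx^2t^{-1}$. So $\F_0$ is a torsion-free class closed under direct limits. The same holds for
\[
\F_\Omega=\{N\mid\ker(p\colon N\to N)\in\F_0\ \forall\,p\in\Omega\}\supseteq\F_0,
\]
since these kernels are left exact functors commuting with products and direct limits. Put
\[
\V_0=\V(\F_0),\qquad\V_1=({}^\perp\V_0\cap\per\La)^\perp,\qquad\V_\Omega=\V_1\cap\V(\F_\Omega).
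\]
Thus $\V_1$ is the smallest right orthogonal of a set of perfect complexes that contains $\V_0$. In particular, $\V_0\subseteq\V_\Omega\subseteq\V_1\subseteq\V(\Mod A)$. By Theorem \ref{MV} and \eqref{dterm}, $\V_\Omega=\V_{C_\Omega}$ for some $C_\Omega\in\Cos d\La$.

\medskip
\textbf{Step 1.} The aisles agree on $\D^b$: By construction, ${}^\perp\V_0$ and ${}^\perp\V_1$ contain the same perfect complexes. Both lie in $\D^{\leq0}$, and each $X\in\D^b\cap\D^{\leq0}$ satisfies $\tau X\cong\tau P$ for some $P\in\Kd$. By (F1), they contain the same objects of $\D^b$.

\medskip
\textbf{Step 2.} The coaisles agree on $\D^b$: Let $X\in\V_1\cap\D^b$, so that $\Ho^\ell X=\widetilde N$ with $N$ finite-dimensional. For an $r\times r$ matrix $L$ over $K$, consider the operator $\rho\colon v\mapsto\alpha_0v-\alpha_xvL$ on rows of length $r$, where $\alpha_x$ is the arrow corresponding to $x$. It is injective on $\widetilde{\F_0}$. By (P1) and the definition of $\V_1$, it is injective on $\widetilde N$.

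If $x$ were not nilpotent on $N$, it would act invertibly on a nonzero subspace. A basis $v$ of this subspace would satisfy $v=xvL$ for some $L$, which is impossible. So $x$ is nilpotent on $N$. As $x$ is conjugate to $x^{2^n}$ for every $n$, we get $xN=0$. Hence $X\in\V_0$, and (1) is proved.

\medskip
\textbf{Step 3.} The classes $\V_\Omega$ are distinct: For a monic irreducible $p$, form $B$ and $\Delta=\Delta_p$ over the field $k=K[z]/(p)$. There is an evident homomorphism $A\to B$. Let $P\in{}^\perp\V_0\cap\per\La$. The complex $G=\Hom_\La(P,\widetilde B)$ consists of finitely generated free right $B$-modules, and $G\otimes_BN=\Hom_\La(P,\widetilde N)$ for every left $B$-module $N$. Since $k(t)\in\F_0$, we have $\Ho^{-\ell}(G\otimes_Bk(t))=0$. By Lemma \ref{rank}, $\Hom(P,\Sigma^{-\ell}\widetilde{\Delta_p})=0$. Therefore $\Sigma^{-\ell}\widetilde{\Delta_p}\in\V_1$.

On $\Delta_p$, the polynomial $p$ acts as zero, while $x$ and all other monic irreducible polynomials act invertibly. So $\Sigma^{-\ell}\widetilde{\Delta_p}\in\V_\Omega$ if and only if $p\notin\Omega$, and $\V_\Omega$ determines $\Omega$. For $\Omega\neq\emptyset$ we obtain $\V_\Omega\neq\V_1=({}^\perp\V_\Omega\cap\per\La)^\perp$, which is (2).
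\end{proof}

This family has cardinality $2^{\max(|K|,\aleph_0)}$. That is the largest possible by Theorem \ref{main}, since a skeleton of $\Kd$ has $\max(|K|,\aleph_0)$ morphisms.

A class of modules is the cotilting class of a cotilting module of injective dimension at most $n$ if and only if it is definable, resolving, and contains all $n$-th syzygies \cite[Proposition~3.14]{APST}. It is of \emph{cofinite type} if it is the kernel of the functors $\Tor_{>0}(S,-)$, for a set of modules $S$ with resolutions of bounded length by finitely generated projectives.

\begin{corollary}\label{cotilting}
There is a finite-dimensional algebra with a cotilting module of injective dimension at most two that is not of cofinite type.
\end{corollary}
\begin{proof}
Take $d=3$ above. Let $\Gamma$ be the finite-dimensional algebra whose modules are the complexes of $\La$-modules in degrees $-1,0,1$, and let $\C$ consist of those complexes that lie in $\V_0$. It is given by definable conditions on $\Ho^{-1}$ and $\Ho^0$, and it is closed under extensions and kernels of epimorphisms.

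Projective $\Gamma$-modules are exact in degrees $-1$ and $0$, so they lie in $\C$. A syzygy $X'$ of $X$ therefore has $\Ho^{-1}X'=0$ and $\Ho^0X'\cong\Ho^{-1}X$. Hence second syzygies lie in $\C$, and $\C$ is a $2$-cotilting class.

Suppose that $\C$ is of cofinite type. For a $B$-module $N$, the groups $\Tor^\Gamma_i(S,\Sigma\widetilde N)$ are the homology of $G\otimes_BN$, where $G$ is obtained by tensoring a resolution of $S$ with $\Sigma\widetilde B$. Since $\Sigma\widetilde{k(t)}\in\C$, Lemma \ref{rank} gives $\Sigma\widetilde\Delta\in\C$. This is false, as $x\Delta\neq0$.
\end{proof}

\subsection{The poset of \texorpdfstring{$s$}{s}-torsion classes}
The last example is modelled on the failure of the lattice property for affine noncrossing partitions \cite{Mc}.

\begin{lemma}\label{exceptional}
Let $\La$ be a finite-dimensional hereditary algebra, and let $E\in\mmod\La$ satisfy $\End(E)=K$ and $\Ext^1(E,E)=0$.
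\begin{enumerate}
\item There is a smallest $s$-torsion class $\T_E$ in $\Dd$ containing $E$.
\item $\T^E=\{X\in\Dd\mid\Hom(X,\Sigma^iE)=0\ \forall\,i\leq d-2\}$ is an $s$-torsion class.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\F_E$ consist of the $X\in\Dd$ with $\Hom(\Sigma^{\geq0}E,X)=0$, and let $\T_E$ consist of the $T\in\Dd$ with $\Hom(\Sigma^{\geq0}T,\F_E)=0$. For $X\in\Dd$, let $X'$ be the cone of the evaluation map
\[
G=\bigoplus_{i\geq0}\Hom(\Sigma^iE,X)\otimes_K\Sigma^iE\longrightarrow X.
\]
The functor $\Hom(\Sigma^iE,-)$ inverts this map for $i\geq0$, and kills $G$ for $i=-1$. So $\Hom(\Sigma^{\geq0}E,X')=0$. As $\La$ is hereditary, $\tau X'$ is a summand of $X'$, and hence lies in $\F_E$. The cocone of $X\to\tau X'$ lies in $\D^{\geq-d+2}$ and is an extension of $\tau_{\leq-d+1}X'$ by $G$, so it lies in $\T_E$. Thus $(\T_E,\F_E)$ is an $s$-torsion pair.

A positive torsion pair $(\T,\F)$ with $E\in\T$ has $\F\subseteq\F_E$, which proves (1). The duality $\Sigma^{d-2}\Hom_K(-,K)$ turns the class $\F_{\Hom_K(E,K)}$ over $\La^{\mathrm{op}}$ into $\T^E$, which proves (2).
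\end{proof}

\begin{theorem}\label{nolattice}
Let $\La$ be the path algebra, without relations, of the quiver
\[
\begin{tikzcd}[row sep=tiny]
&2\arrow[rd,"b"]&\\
1\arrow[ru,"a"]\arrow[rd,"c"']&&4.\\
&3\arrow[ru,"e"']&
\end{tikzcd}
\]
For $d\geq3$, the poset of $s$-torsion classes in $\Dd$ has two elements without a join and two elements without a meet.
\end{theorem}
\begin{proof}
Let $E_1,E_2,E_1',E_2'$ be the thin indecomposable representations with supports $\{2\}$, $\{1,3,4\}$, $\{3\}$, $\{1,2,4\}$. The minimal projective resolutions show that $\mathbf R\Hom(E_1,V)$ and $\mathbf R\Hom(E_2,V)$ are the complexes $V_2\xrightarrow{b}V_4$ and $V_1\xrightarrow{a}V_2$. Hence the $E_i$, and by symmetry the $E_j'$, satisfy the hypotheses of Lemma \ref{exceptional}. Moreover $\mathbf R\Hom(E_i,E_j')=0$, so $\T_{E_i}\subseteq\T^{E_j'}$ for all $i,j$.

It suffices to show that no $s$-torsion pair $(\T,\F)$ satisfies $\T_{E_i}\subseteq\T\subseteq\T^{E_j'}$ for all $i,j$. Suppose that one does. Then $E_i\in\T$ and $\Sigma^{d-2}E_j'\in\F$. Let $\Sigma^{d-2}\La\to F$ be a left $\F$-approximation, and put $W=\Ho^{\ell}F$. The object $\Sigma^{d-2}W$ is a summand of $F$, so it lies in $\F$. As $d\geq3$, positivity gives $\Hom(E_i,W)=0=\Ext^1(E_i,W)$. Thus $a$ and $b$ are bijective on $W$.

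Let $R_n$ be the representation with $K^n$ at each vertex, $a=b=c=1$, and $e$ a nilpotent Jordan block. It is an iterated extension of $E_1'$ and $E_2'$, so $\Sigma^{d-2}R_n\in\F$. Every map $\La\to R_n$ therefore factors through $W$, and $R_n$ is a quotient of a power of $W$.

The operator $\theta=(ba)^{-1}ec$ at the vertex $1$ commutes with all morphisms $W\to R_n$. So its minimal polynomial on $W_1$ annihilates a Jordan block of size $n$. This gives $\dim W_1\geq n$ for every $n$, a contradiction.
\end{proof}

\begin{thebibliography}{APST}
\bibitem[AET]{AET} T.~Adachi, H.~Enomoto, M.~Tsukamoto, \emph{Intervals of $s$-torsion pairs in extriangulated categories with negative first extensions}, Math. Proc. Cambridge Philos. Soc. 174 (2023).
\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem[AMY]{AMY} T.~Adachi, Y.~Mizuno, D.~Yang, \emph{Discreteness of silting objects and $t$-structures in triangulated categories}, Proc. Lond. Math. Soc. 118 (2019).
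\bibitem[AI]{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem[AM]{AM} T.~Aihara, Y.~Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017).
\bibitem[AH]{AH} L.~Angeleri H\"ugel, M.~Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory 25 (2021).
\bibitem[AMV]{AMV} L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria, \emph{A characterisation of $\tau$-tilting finite algebras}, Contemp. Math. 730 (2019).
\bibitem[APST]{APST} L.~Angeleri H\"ugel, D.~Posp\'i\v sil, J.~\v S\v tov\'i\v cek, J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[AR]{AR} M.~Auslander, I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991).
\bibitem[Ba]{Ba} S.~Bazzoni, \emph{Cotilting and tilting modules over Pr\"ufer domains}, Forum Math. 19 (2007).
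\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra 22 (1994).
\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
\bibitem[F]{F} A.~Frolov, \emph{A smooth non-compactly generated category}, arXiv:2610.14874.
\bibitem[G]{G} E.~Gupta, \emph{On $d$-term silting objects and (co)torsion pairs in truncated derived categories}, arXiv:2407.10562.
\bibitem[GZ]{GZ} E.~Gupta, Y.~Zhou, \emph{Semibricks and wide subcategories in extended module categories}, arXiv:2511.08157.
\bibitem[HRS]{HRS} D.~Happel, I.~Reiten, S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).
\bibitem[HKM]{HKM} M.~Hoshino, Y.~Kato, J.-I.~Miyachi, \emph{On $t$-structures and torsion theories induced by compact objects}, J. Pure Appl. Algebra 167 (2002).
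\bibitem[HZ]{HZ} L.~Huang, H.~Zhang, \emph{Silting subcategories and (co)torsion pairs associated to extended hearts}, arXiv:2606.13508.
\bibitem[J]{J} P.~J\o rgensen, \emph{Auslander--Reiten triangles in subcategories}, J. K-Theory 3 (2009).
\bibitem[Ke]{Ke} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. 84 (1994).
\bibitem[KY]{KY} S.~Koenig, D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).
\bibitem[Kr]{Kr} H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. 127 (2005).
\bibitem[MV]{MV} F.~Marks, J.~Vit\'oria, \emph{Silting and cosilting classes in derived categories}, J. Algebra 501 (2018).
\bibitem[Mc]{Mc} J.~McCammond, \emph{Dual euclidean Artin groups and the failure of the lattice property}, J. Algebra 437 (2015).
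\bibitem[NRS]{NRS} A.~Neeman, A.~Ranicki, A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004).
\bibitem[PSZ]{PSZ} D.~Pauksztello, M.~Saor\'in, A.~Zvonareva, \emph{Contractibility of the stability manifold for silting-discrete algebras}, Forum Math. 30 (2018).
\bibitem[PZ]{PZ} D.~Pauksztello, A.~Zvonareva, \emph{Co-$t$-structures, cotilting and cotorsion pairs}, Math. Proc. Cambridge Philos. Soc. 175 (2023).
\bibitem[SS]{SS} M.~Saor\'in, J.~\v S\v tov\'i\v cek, \emph{$t$-structures with Grothendieck hearts via functor categories}, Selecta Math. 29 (2023); arXiv:2003.01401.
\bibitem[WZ]{WZ} J.~Wei, Y.~Zhou, \emph{AIR tilting subcategories of extended hearts}, preprint (2025).
\bibitem[ZW]{ZW} P.~Zhang, J.~Wei, \emph{Cosilting complexes and AIR-cotilting modules}, J. Algebra 491 (2017).
\bibitem[Z]{Z} Y.~Zhou, \emph{Tilting theory for extended module categories}, arXiv:2411.15473.
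\end{thebibliography}

\end{document}
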